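\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\title{Equitable colorings of $K_4$-minor-free graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  De Joannis de Verclos and Sereni proved that a $K_4$-minor-free graph with
  maximum degree~$\Delta$ is equitably $k$-colorable for every
  $k\ge\frac{\Delta+3}{2}$. We give a short proof of their theorem. It consists
  of three reductions, each of which deletes at most~$k$ vertices, and it treats
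  series and parallel joins together.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A proper coloring of a graph with~$k$ colors is \emph{equitable} if the sizes of
any two of its~$k$ color classes differ by at most one. Empty classes are
allowed. The basic result on such colorings is due to Hajnal and
Szemer\'edi~\cite{HaSz70}. Shorter proofs of it were given by Kierstead,
Kostochka, Mydlarz and Szemer\'edi~\cite{KKMS10} and, recently, by
DeBiasio~\cite{DeB26}.
\begin{theorem}[Hajnal--Szemer\'edi, 1970]
  A graph with maximum degree~$\Delta$ is equitably $k$-colorable for every
  $k>\Delta$.
\end{theorem}

Sparse graphs often need only half as many colors. Kostochka~\cite{Kos02} showed
that any $k\ge1+\frac{\Delta}{2}$ suffices for outerplanar graphs with
$\Delta\ge3$; see Cranston and Mahmoud~\cite{CrMa25} for recent work on this
class. For degenerate graphs, Kostochka and Nakprasit~\cite{KoNa03} proved a
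result that includes the following.
\begin{theorem}[Kostochka--Nakprasit, 2003]
  A $2$-degenerate graph with maximum degree $\Delta\ge54$ is equitably
  $k$-colorable for every $k\ge\frac{\Delta+3}{2}$.
\end{theorem}

Graphs without a $K_4$-minor are $2$-degenerate, and Zhang and Wu~\cite{ZhWu11}
conjectured that for them the assumption $\Delta\ge54$ can be dropped. De Joannis
de Verclos and Sereni~\cite{JVS17} confirmed this. Our aim is to give a simpler
proof of their result.
\begin{theorem}[de Joannis de Verclos--Sereni, 2017]\label{thm:main}
  A $K_4$-minor-free graph with maximum degree~$\Delta$ is equitably
  $k$-colorable for every integer $k\ge\frac{\Delta+3}{2}$.
\end{theorem}
The bound is sharp. Join both ends of an edge to $2k-3$ independent vertices, so
that $\Delta=2k-2$. The two ends form singleton classes, so an equitable
$k$-coloring could cover only $2k-2$ of the $2k-1$ vertices.

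We keep the overall plan of~\cite{JVS17}, which is to show that in a minimal
counter-example every two-terminal piece has at most $k-2$ inner vertices. Our
Lemma~\ref{lem:dom} is essentially Lemma~3.3 of~\cite{JVS17}, with the same
argument. Our Lemma~\ref{lem:exact} is their Lemma~3.6; the first half of its
proof is theirs, while the second half uses a recoloring in place of two
contraction lemmas.

The main difference is in Lemma~\ref{lem:step}. In~\cite{JVS17}, a piece with more
than~$k$ inner vertices is removed entirely, or replaced by a gadget. Some colors
must then be placed in it two or three times, which requires independent sets in
suitable positions and a case analysis for each type of join. We instead delete
exactly~$k$ vertices and leave the rest of the piece where it is. Giving $k$
deleted vertices distinct colors greedily is a standard device; see Kostochka,
Pelsmajer and West~\cite{KPW03}. It can fail here when a terminal has many
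neighbors among the deleted vertices, since its color is then hard to place. We
reserve a place for that color by contracting one deleted vertex into the
terminal, and the lost neighbors compensate for the new edges. This one reduction
replaces the separate lemmas of~\cite{JVS17} on pieces with~$k$ inner vertices,
on parallel joins and on series joins. Normal forms of decomposition trees are not
needed either. The only result we use without proof is the textbook
Lemma~\ref{lem:2tree}.

Our argument depends on separators of size two, so it does not address the
following more general conjecture of Kostochka and Nakprasit~\cite{KoNa03}.
\begin{conjecture}
  For $2\le d\le\Delta$, every $d$-degenerate graph with maximum degree at
  most~$\Delta$ is equitably $k$-colorable for all $k\ge\frac{\Delta+d+1}{2}$.
\end{conjecture}

\section{The structure of $K_4$-minor-free graphs}\label{sec:struct}
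All graphs are finite and simple. We start from a classical description; see
\cite[Proposition~7.3.1]{Die17}.
\begin{lemma}\label{lem:2tree}
  A graph with at least three vertices is edge-maximal without a $K_4$-minor if
  and only if it can be built recursively from triangles by pasting along edges.
\end{lemma}
Let~$T$ be such a graph. Then $T$ is $2$-connected and all its induced cycles are
triangles, because pasting along an edge preserves both properties.

Given an edge~$ab$ of~$T$, a \emph{piece on~$ab$} is a possibly empty set
$X\subseteq V(T)\setminus\{a,b\}$ such that every edge of~$T$ leaving~$X$ ends
in~$a$ or~$b$. The vertices~$a$ and~$b$ are the \emph{poles} of the piece.
\begin{lemma}\label{lem:split}
  Every non-empty piece~$X$ on~$ab$ has a partition
  \[
    X=\{c\}\cup X_{ab}\cup X_{ac}\cup X_{bc},
  \]
  where $abc$ is a triangle of~$T$ and $X_{ab}$, $X_{ac}$, $X_{bc}$ are pieces
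  on~$ab$, $ac$, $bc$, respectively. Moreover, $X\setminus X_{ab}$ is a piece
  on~$ab$.
\end{lemma}
\begin{proof}
  Let~$C$ be the vertex set of a component of~$T[X]$. Both~$C$ and
  $X_{ab}=X\setminus C$ are pieces on~$ab$. As $T$ is $2$-connected, each of~$a$
  and~$b$ has a neighbor in~$C$. A shortest path from~$a$ to~$b$ through~$C$
  forms an induced cycle with~$ab$, so this cycle is a triangle~$abc$ with
  $c\in C$.

  Each component of~$T[C\setminus\{c\}]$ contains a neighbor of~$c$. It cannot
  also contain neighbors of both~$a$ and~$b$, or contracting it would create
  a~$K_4$. So its vertex set is a piece on~$ac$ or on~$bc$. Grouping these
  components accordingly gives~$X_{ac}$ and~$X_{bc}$.
\end{proof}

\section{Reductions}\label{sec:red}
Fix an integer $k\ge2$. Suppose that some $K_4$-minor-free graph with maximum
degree at most $2k-3$ has no equitable $k$-coloring, and let~$G$ be one with the
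fewest vertices. Clearly $\abs{V(G)}>k$. Add edges to~$G$ to obtain an
edge-maximal $K_4$-minor-free graph~$T$. Pieces are always taken in~$T$, whereas
adjacency and neighborhoods refer to~$G$ unless~$T$ is named. A vertex
\emph{dominates} a set if it is adjacent to all its elements.

If~$S$ is a set of~$k$ vertices, then $G-S$ has an equitable $k$-coloring. We
shall often reach a contradiction by extending such a coloring properly to~$G$
with each color used once on~$S$, so that every class grows by one.

\begin{lemma}\label{lem:dom}
  Let~$X$ be a piece with at most~$k$ vertices. If $u\in X$ is not adjacent to
  one pole, then the other pole dominates $X\setminus\{u\}$.
\end{lemma}
\begin{proof}
  Let the poles be~$a$ and~$b$, and suppose that~$X$ contains distinct
  vertices~$u$ and~$v$ with $ub,va\notin E(G)$. Delete~$X$ and, if both poles
  have a neighbor in~$X$, add the edge~$ab$ if it is missing. The result is a
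  subgraph of~$T$ in which no degree has increased, so it has an equitable
  $k$-coloring~$\varphi$.

  We distribute the $\abs{X}$ least used colors over~$X$, one to each vertex,
  which keeps the class sizes within one of each other. If~$a$ has a neighbor
  in~$X$ and $\varphi(a)$ is one of these colors, we give it to~$v$. If~$b$ has a
  neighbor in~$X$ and $\varphi(b)$ is one of these colors, we give it to~$u$. When
  both rules apply we have $\varphi(a)\neq\varphi(b)$, so they are compatible. The
  resulting coloring of~$G$ is proper, a contradiction.
\end{proof}

\begin{lemma}\label{lem:exact}
  No piece has exactly $k-1$ vertices.
\end{lemma}
\begin{proof}
  Suppose that~$X$ is such a piece, on~$ab$. If some pole fails to dominate~$X$,
  we name the poles so that~$b$ does. Let~$\varphi$ be an equitable $k$-coloring
  of $G-(X\cup\{a\})$ and set $\beta=\varphi(b)$.

  Assume first that~$b$ has a non-neighbor $u\in X$. By Lemma~\ref{lem:dom}, the
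  pole~$a$ has at least $k-2$ neighbors in~$X$, hence at most $k-1$ elsewhere. So
  we can color~$a$ properly. We put the other $k-1$ colors on~$X$, giving~$\beta$
  to~$u$ if it is one of them. This is a contradiction.

  Thus both poles dominate~$X$, and each has at most $k-2$ neighbors outside~$X$.
  Also, $X$ is independent, since $ab\in E(T)$ and $T$ contains no~$K_4$. Let~$F$
  be the set of colors that~$\varphi$ uses on neighbors of~$a$, so
  $\abs{F}\le k-2$. If $\beta\notin F$, we give~$\beta$ to~$a$ and the other colors
  to~$X$. If $\beta\in F$, we properly recolor~$b$ with a color $\gamma\neq\beta$
  and give~$a$ a color $\delta\notin F\cup\{\gamma\}$. We then use~$\beta$ twice
  on~$X$, and each of the $k-3$ colors other than $\beta,\gamma,\delta$ once.
  Either way the coloring is proper and every class of~$\varphi$ has grown by one,
  a contradiction.
\end{proof}

\begin{lemma}\label{lem:step}
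  Let~$X$ be a piece. If every piece properly contained in~$X$ has at most $k-2$
  vertices, then so does~$X$.
\end{lemma}
\begin{proof}
  Suppose not. Then $\abs{X}\ge k$ by Lemma~\ref{lem:exact}. Let~$a$ and~$b$ be the
  poles and partition~$X$ as in Lemma~\ref{lem:split}. Each of $X_{ab}$, $X_{ac}$
  and~$X_{bc}$ has at most $k-2$ vertices, so at least two of them are non-empty.
  If all three were, then $X\setminus X_{ab}$ would be a piece on~$ab$ with at most
  $k-2$ vertices, containing a non-neighbor of~$b$ in~$X_{ac}$ and a non-neighbor
  of~$a$ in~$X_{bc}$. This contradicts Lemma~\ref{lem:dom}. So exactly two are
  non-empty, and by symmetry they are $B=X_{bc}$ and $A\in\{X_{ab},X_{ac}\}$.
  Note that
  \begin{equation}\label{eq:par}
    \text{if $A=X_{ab}$, then $B\cup\{c\}$ is a piece on $ab$ with at most $k-2$ vertices.}
  \end{equation}

  \medskip\noindent\textit{The deleted set.}
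  By Lemma~\ref{lem:split} applied to~$B$, some vertex $v\in B$ is adjacent in~$T$
  to both~$b$ and~$c$. As $1\le k-1-\abs{A}\le\abs{B}$, we can choose a set
  $W\subseteq B$ of size $k-1-\abs{A}$ that contains~$v$. The leftover
  $L=B\setminus W$ satisfies
  \begin{equation}\label{eq:L}
    \abs{L}=\abs{A}+\abs{B}-(k-1).
  \end{equation}
  Let $(x,y)=(b,c)$ if~$b$ dominates~$A$, and $(x,y)=(c,b)$ otherwise. We shall
  delete the $k$-element set
  \[
    S=\{x\}\cup W\cup A.
  \]
  If $x=b$ then $A=X_{ab}$, so $y=c$ has no neighbor in~$A$. Hence, whichever
  vertex~$x$ is, $y$ has a non-neighbor $u\in A$.

  The vertex~$x$ has at most $k-1$ neighbors outside~$S$. Indeed, if $x=c$ then
  these neighbors lie in $L\cup\{a,b\}$, and $\abs{L}<\abs{B}\le k-2$. If $x=b$
  then, since $v$ is not adjacent to~$a$, it follows from~\eqref{eq:par} and
  Lemma~\ref{lem:dom} that~$b$ dominates $B\setminus\{v\}$. As~$b$ also
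  dominates~$A$, it has at least $k-2$ neighbors in~$S$.

  Consequently, every proper $k$-coloring~$\varphi$ of $G-S$ extends greedily to
  $\{x\}\cup W$ with distinct colors. First color~$x$ properly. Then give each
  vertex of~$W$ in turn a color not yet present on $B\cup\{b,c\}$. This is
  possible because that set has at most~$k$ elements, and proper because it
  contains all neighbors of~$W$. Exactly $\abs{A}$ colors are then unused on~$S$,
  and we want to give one to each vertex of~$A$. The neighbors of~$A$ outside~$S$
  lie in $\{a,y\}$, so only $\varphi(a)$ and~$\varphi(y)$ need attention.

  \medskip\noindent\textbf{Case 1: $y$ has no neighbor in~$A$ and $a$ does not
  dominate~$A$.}
  Take an equitable $k$-coloring~$\varphi$ of $G-S$ and extend it as above. If
  $\varphi(a)$ is among the colors left for~$A$, give it to a non-neighbor of~$a$.
  This colors~$G$ equitably, a contradiction.

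  \medskip\noindent\textbf{Case 2: $y$ has a neighbor in~$A$ or $a$
  dominates~$A$.}
  We first check that~$a$ has more than~$\abs{L}$ neighbors in~$A$. If~$a$
  dominates~$A$, this follows from~\eqref{eq:L} and $\abs{B}\le k-2$. If~$y$ has a
  neighbor in~$A$, then $y=b$ and $A=X_{ab}$. Now $a$ dominates $A\setminus\{u\}$ by
  Lemma~\ref{lem:dom}, while~\eqref{eq:par} and~\eqref{eq:L} give
  $\abs{L}\le\abs{A}-2$.

  Form~$G'$ from $G-S$ by joining~$a$ to every vertex of $N(v)\setminus S$. It is a
  minor of~$T$, as one sees by contracting the path $axv$ of~$T$ into~$a$. No
  degree has increased: each new neighbor of~$a$ has lost its neighbor~$v$, and~$a$
  has lost at least $\abs{L}+1$ neighbors while gaining only vertices of
  $L\cup\{y\}$. So~$G'$ has an equitable $k$-coloring~$\varphi$. This is a proper
  coloring of $G-S$ in which no neighbor of~$v$ has color~$\varphi(a)$.

  Extend~$\varphi$ as above, except that right after coloring~$x$ we give the
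  color~$\varphi(a)$ to~$v$, unless~$x$ has received it. Then $\varphi(a)$ is not
  among the colors left for~$A$. If~$\varphi(y)$ is, give it to~$u$. Again~$G$ is
  equitably colored, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The hypothesis $k\ge\frac{\Delta+3}{2}$ gives $k\ge2$ and $\Delta\le2k-3$. So if
  the theorem fails, there are graphs~$G$ and~$T$ as above. By
  Lemma~\ref{lem:step} and induction on the size, every piece has at most $k-2$
  vertices. But for any edge~$ab$ of~$T$, the set $V(G)\setminus\{a,b\}$ is a
  piece, and it has at least $k-1$ vertices.
\end{proof}

\end{document}
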